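# Posterior rates under misspecification: a proof by factorization

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Kleijn and van der Vaart on the rate of convergence of posterior distributions in misspecified models. Finitely many likelihood ratios always have a common factor, equal to one of their convex combinations, such that every quotient has expectation at most one. After this factorization the separation hypothesis is needed at only one point of each covering set, and the Cauchy–Schwarz inequality bounds the numerator of the posterior. The proof uses no tests, no minimax theorem and no recursion over the observations. It gives an explicit bound for every sample size and shows that an integrability assumption of the original theorem can be dropped.

## 1. Introduction

A Bayesian model need not contain the distribution that generated the data. The posterior distribution is then expected to settle near the best approximation that the model offers in the Kullback–Leibler sense, a phenomenon studied already by Berk [2]. Let $X_1,X_2,\ldots$ be independent with distribution $P_0$, and let $\Pi$ be a prior on a set $\mathscr P$ of distributions $P$ with densities $p$. The posterior is

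$$
\Pi_n(A\mid X_1,\ldots,X_n)=\frac{\int_A\prod_{i=1}^n p(X_i)\,d\Pi(P)}{\int_{\mathscr P}\prod_{i=1}^n p(X_i)\,d\Pi(P)}.\tag{1.1}
$$

Kleijn and van der Vaart [8] determined a rate at which this measure concentrates around a Kullback–Leibler minimizer $P^*$, extending the well-specified theory of [5]; see also [6], Chapter 8. They assume that the prior puts enough mass near $P^*$, and that the distant parts of the model are covered by not too many convex sets on which $P_0(p/p^*)^\alpha$ is small for some $\alpha\in(0,1)$.

The difficult step is to bound the numerator of (1.1). It involves a mixture of product densities, whereas the hypothesis concerns a single observation, with an exponent $\alpha$ that may change from point to point. The proof in [8] constructs tests of $P_0$ against convex sets of finite measures. It uses a minimax theorem on the weak-$*$ compact set of tests, a product inequality for Hellinger transforms of convex hulls, and a second minimax argument to select a common exponent.

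Later proofs avoid the tests. Lian [12] adapts Walker's martingale of predictive densities [16] and obtains rates, but assumes a common exponent, and notes that his theorem is therefore weaker. Martin and Hong [13] take a similar approach for convex models. Ramamoorthi, Sriram and Martin [15] obtain a common exponent from the minimax theorem and then argue by induction over the observations. Their results concern consistency, and their convex sets are closed under arbitrary mixtures. The simplest route to the theorem that we know in the literature combines [12] and [15]. It needs the minimax theorem, the induction, and an argument that the predictive densities, which are infinite mixtures, inherit the hypothesis. Other approaches [3, 7, 9, 14, 17] work with tempered posteriors or under different conditions.

In this paper a single elementary observation replaces both the minimax theorem and the induction. Given finitely many members $P$ of a convex set, let $Q$ be their convex combination closest to $P_0$ in the Kullback–Leibler sense. Then $P_0(p/q)\le1$ for each of them, and we write

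$$
\prod_{i=1}^n\frac{p}{p^*}(X_i)=\prod_{i=1}^n\frac{q}{p^*}(X_i)\times\prod_{i=1}^n\frac{p}{q}(X_i).\tag{1.2}
$$

The first factor does not depend on $P$. It is small by the hypothesis at the single point $Q$, whichever exponent belongs to that point. The second factor has expectation at most one, and this property is preserved under averaging over $P$.

The inequality $P_0(p/q)\le1$ is classical. It characterizes log-optimal portfolios ([1] and [4], Theorem 16.2.2) and reverse information projections [10, 11]. It appears in [8], Lemma 2.3, for a convex model and $Q=P^*$, and Grünwald and Mehta [7] use the projection on the convex hull of the whole model as a reference point. The closest precedent for (1.2) that we know is a remark at the end of Section 3 of [15]. There the likelihood is factored through the center $p_1$ of a small neighborhood and the Cauchy–Schwarz inequality is applied, under a continuity assumption on $P_0(p/p_1)$ and with a fixed exponent. Our contribution is to project separately within each covering set, which makes both assumptions unnecessary and gives the full theorem.

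### 1.1. Notation and organization

We write $Pf=\int f\,dP$ and $a\wedge b=\min(a,b)$. A set is convex if it is closed under finite convex combinations.

Section 2 states the theorem and its extensions. Section 3 bounds the numerator of the posterior, and Section 4 bounds the denominator and concludes. The proof of the main theorem consists of Lemmas 3.1, 3.2 and 4.1 and the summation of a geometric series. It relies only on standard facts of integration and probability.

## 2. Main results

The setting is that of [8]. The distribution $P_0$ and the members of $\mathscr P$ have finite-valued densities relative to a $\sigma$-finite measure $\mu$ on $(\mathscr X,\mathscr A)$, and $(x,P)\mapsto p(x)$ is jointly measurable. In (1.1) we read $0/0$ as $0$. We fix $P^*\in\mathscr P$ with

$$
-P_0\log\frac{p^*}{p_0}<\infty,\tag{2.1}
$$

and a semi-metric $d$ on $\mathscr P$ for which $P\mapsto d(P,P^*)$ is measurable. Condition (2.1) is used only through its consequence $P_0(p^*>0)=1$.

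Call a convex set $B$ of probability measures *$\varepsilon$-separated* (from $P^*$) if

$$
\inf_{0<\alpha<1}P_0\Big(\frac p{p^*}\Big)^{\alpha}\le e^{-\varepsilon^2/4}\qquad\text{for every }P\in B.\tag{2.2}
$$

This is condition (2.2) of [8] in exponential form. The set $B$ need not be measurable, closed or contained in $\mathscr P$. The covering number $N_t(\varepsilon,\mathscr P,d;P_0,P^*)$ is the least number of $\varepsilon$-separated convex sets whose union contains $\{P\in\mathscr P:\varepsilon<d(P,P^*)<2\varepsilon\}$, and is infinite if no finite number suffices. Prior mass is measured on the neighborhoods

$$
B(\varepsilon,P^*;P_0)=\Big\{P\in\mathscr P:-P_0\log\frac p{p^*}\le\varepsilon^2,\ P_0\Big(\log\frac p{p^*}\Big)^2\le\varepsilon^2\Big\}.\tag{2.3}
$$

**Theorem 2.1.** *Let $P^*$ satisfy (2.1). Let $L>0$, and let $\varepsilon_n$ be positive numbers with $n\varepsilon_n^2\to\infty$ such that, for every $n$,*

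$$
\Pi\big(B(\varepsilon_n,P^*;P_0)\big)\ge e^{-Ln\varepsilon_n^2},\tag{2.4}
$$

$$
N_t(\varepsilon,\mathscr P,d;P_0,P^*)\le e^{n\varepsilon_n^2}\qquad\text{for all }\varepsilon>\varepsilon_n.\tag{2.5}
$$

*If $M>1+2\sqrt{L+3}$, then*

$$
\Pi_n\big(P:d(P,P^*)\ge M\varepsilon_n\mid X_1,\ldots,X_n\big)\to0\qquad\text{in }L_1(P_0^n).\tag{2.6}
$$

*More precisely, for every $n$ the expectation of the left-hand side is at most*

$$
\frac1{n\varepsilon_n^2}+2\exp\Big(-\frac{(M-1)^2-4(L+3)}{8}\,n\varepsilon_n^2\Big).\tag{2.7}
$$

This contains Theorem 2.1 of [8]. That theorem assumes in addition that $\varepsilon_n\to0$ and that $P_0(p/p^*)<\infty$ for every $P\in\mathscr P$. The latter assumption makes the alternatives in the testing problem finite measures, and has no role in our proof.

### 2.1. Extensions

The same lemmas give the other general rate theorems of [8], again without the integrability assumption. The first allows the rate $1/\sqrt n$ in finite-dimensional models. It refers to the shells

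$$
S_{n,j}=\{P\in\mathscr P:j\varepsilon_n<d(P,P^*)<2j\varepsilon_n\}.
$$

**Theorem 2.2.** *Let $P^*$ satisfy (2.1), and let $\varepsilon_n$ be positive numbers with $\liminf n\varepsilon_n^2>0$. Suppose that (2.5) holds and that, for all $n,j\in\mathbb N$,*

$$
\frac{\Pi(S_{n,j})}{\Pi\big(B(\varepsilon_n,P^*;P_0)\big)}\le e^{n\varepsilon_n^2j^2/8},\tag{2.8}
$$

*with a positive denominator. Then (2.6) holds with $M$ replaced by any sequence $M_n\to\infty$.*

All our estimates are made for fixed $n$. Hence $\mathscr P$, $\Pi$, $P^*$ and $d$ may depend on $n$ in both theorems, provided $L$ does not. This is Theorem 2.3 of [8].

### 2.2. Several minimal points

Let $\mathscr P^*\subset\mathscr P$ be a finite set. Define $N_t(\varepsilon,\mathscr P,d;P_0,\mathscr P^*)$ as the least number of convex sets, each $\varepsilon$-separated from some member of $\mathscr P^*$, that cover $\{P\in\mathscr P:\varepsilon<d(P,\mathscr P^*)<2\varepsilon\}$. The next result corresponds to Theorem 2.4 of [8].

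**Theorem 2.3.** *Suppose that $n\varepsilon_n^2\to\infty$, that every $P^*\in\mathscr P^*$ satisfies (2.1) and (2.4), and that (2.5) holds with $\mathscr P^*$ in place of $P^*$. Then (2.6) holds for $d(P,\mathscr P^*)$ and every $M>1+2\sqrt{L+3}$.*

## 3. Factorization of likelihood ratios

We first construct the common factor for arbitrary nonnegative functions, and next apply it to the numerator of the posterior.

### 3.1. Existence of a common factor

The following lemma is the optimality condition for a log-optimal portfolio [1, 4]. We include the standard proof (compare [10], Section 2), with a normalization that avoids integrability conditions.

**Lemma 3.1.** *Let $f_1,\ldots,f_m:\mathscr X\to[0,\infty)$ be measurable. There exist a convex combination $f$ of $f_1,\ldots,f_m$ and measurable functions $g_1,\ldots,g_m\ge0$ such that, for every $k$,*

$$
f_k=fg_k\quad P_0\text{-almost surely},\qquad P_0g_k\le1.
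$$

*Proof.* Let $\bar f$ be the average of the $f_k$. Set $h_k=f_k/\bar f$ where $\bar f>0$, and $h_k=1$ elsewhere. Then $f_k=\bar fh_k$ and $0\le h_k\le m$, and the $h_k$ have average $1$.

The map $\lambda\mapsto P_0\log\sum_k\lambda_kh_k$ from the unit simplex to $[-\infty,\log m]$ is upper semi-continuous, by Fatou's lemma. It therefore attains its maximum, at a combination $h=\sum_k\lambda_kh_k$. Equal weights give the value $0$, so $\log h$ is integrable and $h>0$ almost surely. Put $f=\bar fh=\sum_k\lambda_kf_k$ and $g_k=h_k/h$, with $g_k=0$ where $h=0$. Then $f_k=fg_k$ almost surely.

Comparing $h$ with the convex combination $(1-t)h+th_k$, we find

$$
P_0\,\frac{\log(1-t+tg_k)}{t}\le0,\qquad 0<t\le\tfrac12.
$$

The integrand is at least $t^{-1}\log(1-t)\ge-2$, and tends to $g_k-1$ as $t\downarrow0$. Fatou's lemma gives $P_0g_k\le1$. $\square$

### 3.2. Application to the numerator

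Set $r_P=p/p^*$, with $r_P=0$ on the $P_0$-null set where $p^*=0$, and write

$$
R_P=\prod_{i=1}^nr_P(X_i).
$$

**Lemma 3.2.** *Let the measurable set $A\subset\mathscr P$ be covered by countably many convex sets $B_l$, where $B_l$ is $\delta_l$-separated, and put $\sigma=\sum_le^{-n\delta_l^2/4}$. Then, for every $c>0$,*

$$
P_0^n\Big(1\wedge c\int_AR_P\,d\Pi(P)\Big)\le\sqrt{\big(1+c\,\Pi(A)\big)\,\sigma}.\tag{3.1}
$$

*Proof.* First consider a finite sum $W=\sum_{k=1}^mw_kR_{Q_k}$, with $Q_k\in A$ and $w_k\ge0$. Assign each $k$ to one set $B_l$ that contains $Q_k$. For every $l$ that is used, apply Lemma 3.1 to the functions $r_{Q_k}$ assigned to it. This gives $r_{Q_k}=f_lg_k$ with $P_0g_k\le1$, where by convexity $f_l$ is the ratio $q/p^*$ of a member $Q$ of $B_l$. Hence $W\le UV$ almost surely, for

$$
U=\max_l\prod_{i=1}^nf_l(X_i),\qquad V=\sum_kw_k\prod_{i=1}^ng_k(X_i).
$$

By independence, the inequality $1\wedge u\le u^\alpha$ and (2.2),

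$$
P_0^n(1\wedge U)\le\sum_l\,\inf_{0<\alpha<1}\big(P_0f_l^\alpha\big)^n\le\sigma,\qquad P_0^nV\le\sum_kw_k.
$$

Now $(1\wedge W)^2\le1\wedge UV\le(1\wedge U)(1+V)$. Taking square roots and applying the Cauchy–Schwarz inequality, we obtain

$$
P_0^n(1\wedge W)\le\sqrt{\Big(1+\sum_kw_k\Big)\sigma}.\tag{3.2}
$$

To pass to the integral we may assume that $\Pi(A)>0$. Draw $Q_1,Q_2,\ldots$ independently from $\Pi(\cdot\mid A)$, independently of the observations, and set

$$
W_m=\frac{c\,\Pi(A)}m\sum_{k=1}^mR_{Q_k}.
$$

Given the $Q_k$, inequality (3.2) bounds the expectation of $1\wedge W_m$ by the right-hand side of (3.1). Given the observations, $W_m\to c\int_AR_P\,d\Pi(P)$ almost surely, by the law of large numbers for nonnegative variables. Fubini's theorem and bounded convergence yield (3.1). $\square$

The sets $B_l$ enter only through the finite case. This is why they need not be measurable or closed under infinite mixtures.

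## 4. Proofs of the main theorems

The lower bound for the denominator is the usual one ([5], Lemma 8.1, and [8], Lemma 7.1). We repeat its proof for completeness.

**Lemma 4.1.** *Let $\varepsilon,C>0$ and suppose that $K=B(\varepsilon,P^*;P_0)$ has positive prior mass. Then*

$$
P_0^n\Big(\int R_P\,d\Pi(P)<\Pi(K)\,e^{-(1+C)n\varepsilon^2}\Big)\le\frac1{C^2n\varepsilon^2}.
$$

*Proof.* By (2.3), Fubini's theorem and Jensen's inequality, the function $Z(x)=\int\log r_P(x)\,d\Pi(P\mid K)$ is defined $P_0$-almost surely and satisfies $P_0Z\ge-\varepsilon^2$ and $P_0Z^2\le\varepsilon^2$. Again by Jensen's inequality,

$$
\int R_P\,d\Pi(P)\ge\Pi(K)\exp\sum_{i=1}^nZ(X_i).
$$

On the event in the lemma, $\sum_iZ(X_i)$ thus lies more than $Cn\varepsilon^2$ below its mean. Its variance is at most $n\varepsilon^2$, and Chebyshev's inequality gives the bound. $\square$

From now on write $a=n\varepsilon_n^2$ and $K_n=B(\varepsilon_n,P^*;P_0)$. The denominator of (1.1) has $\mu^n$-integral one, so it is finite almost surely. Dividing numerator and denominator by $\prod_ip^*(X_i)$ shows that the posterior mass of $A$ equals $\int_AR_P\,d\Pi/\int R_P\,d\Pi$. Lemma 4.1 therefore implies that

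$$
P_0^n\,\Pi_n(A\mid X_1,\ldots,X_n)\le\frac1{C^2a}+P_0^n\Big(1\wedge c\int_AR_P\,d\Pi(P)\Big)
\quad\text{whenever }c\ge\frac{e^{(1+C)a}}{\Pi(K_n)}.\tag{4.1}
$$

*Proof of Theorem 2.1.* Let $A=\{P:d(P,P^*)\ge M\varepsilon_n\}$ and let $J$ be the largest integer strictly below $M$, so that $J\ge M-1>2$. Every $P\in A$ belongs to a shell $S_{n,j}$ with $j\ge J$: take for $j$ the largest integer strictly below $d(P,P^*)/\varepsilon_n$, and note that $j+1<2j$.

By (2.5), each of these shells is covered by at most $e^a$ convex sets that are $j\varepsilon_n$-separated. Since $j^2\ge J^2+4(j-J)$ for $j\ge J$, the resulting cover of $A$ has

$$
\sigma\le\sum_{j\ge J}e^{a-j^2a/4}\le\frac{e^{(1-J^2/4)a}}{1-e^{-a}}.
$$

By (2.4) we may take $C=1$ and $c=e^{(L+2)a}$ in (4.1). As $1+c\,\Pi(A)\le2c$, Lemma 3.2 gives

$$
P_0^n\,\Pi_n(A\mid X_1,\ldots,X_n)\le\frac1a+\Big(\frac{2\,e^{(L+3-J^2/4)a}}{1-e^{-a}}\Big)^{1/2}.
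$$

For $a\ge1$ we have $2/(1-e^{-a})\le4$, and (2.7) follows from $J\ge M-1$. For $a<1$ the bound (2.7) exceeds one and is trivial. Finally, (2.7) tends to zero as $a\to\infty$, which proves (2.6). $\square$

*Proof of Theorem 2.2.* Fix $C>0$, put $c=e^{(1+C)a}/\Pi(K_n)$, and let $J_n$ be the largest integer strictly below $M_n$. For large $n$ we have $J_n^2\ge16(2+C)$ and $a\ge a_0$, for some constant $a_0>0$. As before, $A=\{P:d(P,P^*)\ge M_n\varepsilon_n\}$ is covered by the shells $S_{n,j}$ with $j\ge J_n$.

We now apply Lemma 3.2 to each shell separately. By (2.5) we can take $\sigma\le e^{(1-j^2/4)a}$, and by (2.8) we have $c\,\Pi(S_{n,j})\le e^{(1+C+j^2/8)a}$. Because $u\mapsto1\wedge u$ is subadditive, (4.1) gives

$$
P_0^n\,\Pi_n(A\mid X_1,\ldots,X_n)\le\frac1{C^2a}+\sum_{j\ge J_n}\big(2e^{(2+C-j^2/8)a}\big)^{1/2}\le\frac1{C^2a_0}+\sqrt2\sum_{j\ge J_n}e^{-j^2a_0/32}.
$$

Let $n\to\infty$ and then $C\to\infty$. $\square$

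*Proof of Theorem 2.3.* Redefine

$$
R_P=\prod_{i=1}^np(X_i)\Big/\max_{P^*\in\mathscr P^*}\prod_{i=1}^np^*(X_i).
$$

The posterior mass of $A$ is still $\int_AR_P\,d\Pi/\int R_P\,d\Pi$. Moreover, $R_P\le\prod_i(p/p^*)(X_i)$ almost surely for every $P^*\in\mathscr P^*$. In the proof of Lemma 3.2 we may therefore form the ratios assigned to $B_l$ with the point from which $B_l$ is separated. The inequality $W\le UV$ persists, and so does (3.1).

The integral $\int R_P\,d\Pi$ is the minimum over $P^*\in\mathscr P^*$ of the integrals $\int\prod_i(p/p^*)(X_i)\,d\Pi$. By Lemma 4.1 and (2.4), it is at least $e^{-(L+2)a}$ outside an event of probability at most $|\mathscr P^*|/a$. The proof of Theorem 2.1, with shells defined by $d(P,\mathscr P^*)$, now gives (2.7) with its first term multiplied by $|\mathscr P^*|$. $\square$
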